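\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Sharp conditions for data assimilation]{Sharp conditions for continuous data assimilation in the 3D Ladyzhenskaya model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nudging for the 3D Ladyzhenskaya equations with no-slip boundary conditions. For every exponent $p\ge 11/5$ we prove that the algorithm synchronizes with every weak solution, and we find the exact time integrability of the force for which this is true. The thresholds are polynomial in the Grashof number when $p>11/5$, and their exponents are optimal for time dependent forces when $p\ge 5/2$. Sharpness follows from a layered flow that amplifies perturbations in spite of shear thickening. The same flow shows that, for forces in the dual of the energy space, weak solutions satisfying the energy equality are not unique when $2<p<5/2$.
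\end{abstract}

\maketitle

\section{Introduction}

\subsection{Data Assimilation}
Suppose that a flow $u$ is observed only through a coarse interpolant $I_hu$ of resolution $h$. In the nudging algorithm of Azouani, Olson and Titi \cite{AOT}, one solves the equations of motion from arbitrary initial data with the added feedback $-\mu I_h(v-u)$, and expects the computed solution $v$ to approach $u$. The task of the analysis is to decide for which flows this happens, how large $\mu$ must be, and how small $h$ must be.

\subsection{The Ladyzhenskaya model}
In a bounded Lipschitz domain $\Omega\subset\R^3$ we consider
\begin{equation}\label{Lady}
\begin{gathered}
\partial_tu+(u\cdot\nabla)u-\nabla\cdot\mathbf T(\D u)+\nabla P=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0,\\
\mathbf T(X)=2(\nu_0+\nu_1|X|^{p-2})X,
\end{gathered}
\end{equation}
where $\D u$ is the symmetric gradient, $\nu_0,\nu_1>0$ and $p>2$. The choice $p=3$ gives the Smagorinsky model. Let $V$ be the space of solenoidal fields in $W^{1,p}_0(\Omega)$, let $p'=p/(p-1)$, and set
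\begin{equation}\label{exponents}
q=\frac{2p}{2p-3},\qquad s_p=\frac{q}{p-1}.
\end{equation}
Note that $q>p$, or equivalently $s_p>p'$, exactly when $p<5/2$.

For $p\ge 11/5$ and $f\in L^{p'}(0,T;V')$, weak solutions exist and satisfy the energy equality. They are unique if $p\ge5/2$; see \cite{L67,Lions,MNRR}. In the range $11/5\le p<5/2$, uniqueness in this class is recorded as open in \cite{BKP}. Bul\'i\v{c}ek, Kaplick\'y and Pra\v{z}\'ak \cite{BKP}, extending \cite{BEKP}, proved that weak solutions enter the uniqueness class $L^q(t_0,T;V)$ for all $t_0>0$, provided $f$ has a fractional time derivative of order greater than $1/p'-1/s_p$ in $L^{p'}(0,T;V')$. In the opposite direction, Burczak, Modena and Sz\'ekelyhidi \cite{BMS} obtained non-uniqueness for power-law fluids among Leray--Hopf solutions when $p<6/5$, and among distributional solutions when $p<11/5$. Forced Leray--Hopf solutions are not unique for the Navier--Stokes equations \cite{ABC}, nor for their fractional version below the Lions exponent \cite{KMS}.

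Nudging for \eqref{Lady} was analyzed by Cao, Giorgini, Jolly and Pakzad \cite{CGJP}, for steady forces in $L^2$. With no-slip conditions they obtained synchronization for $p\ge5/2$, when $\mu\gtrsim G^{4/(2p-3)}$ and $\mu h^2\lesssim\nu_0$, where $G$ is the Grashof number. With periodic conditions they reached $p=11/5$, with a threshold of the form $\exp(CG^2)$. Later work concerns the assimilation of Navier--Stokes data into this model \cite{LPW} and stochastic third-grade fluids \cite{Kinra}.

\subsection{Results in this paper}
We fix $p,\nu_0,\nu_1,\Omega$ and measure the force by
\[
G_s(f)=\sup_{t\ge0}\|f\|_{L^s(t,t+1;V')},\qquad s\ge p'.
\]
For a steady force in $L^2$ this is at most a constant times the Grashof number.

Our first result, Theorem \ref{thm:sync}, gives exponential synchronization with no-slip conditions for all $p\ge11/5$, assuming only that $G_s(f)\le G$ with $s=\max\{p',s_p\}$. For steady forces and large $G$, the threshold for $\mu$ is
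\[
CG^{s_p}\ \ \text{if } p\ge\tfrac52,\qquad \text{a power of $G$ if }\tfrac{11}5<p<\tfrac52,\qquad \exp(CG^{2/3}\log G)\ \ \text{if } p=\tfrac{11}5 .
\]
The proof rests on a bound in $L^q(t,t+1;V)$. For steady forces the finiteness of this norm is due to \cite{BKP}. What is new is the explicit bound, and the fact that no time regularity of $f$ is needed.

We then show that these conditions are sharp in two respects.

First, the exponent $s_p$ cannot be lowered in the hypothesis on $f$. If $11/5\le p<5/2$ and $p'\le s<s_p$, then for any $\mu$ and $I_h$ there is a force with $G_s(f)$ arbitrarily small for which the nudged solution does not converge (Theorem \ref{thm:fail}). Thus, \emph{for $p\ge11/5$ and $s\ge p'$, a bound on $G_s(f)$ determines parameters that guarantee synchronization if and only if $s\ge s_p$}. The same theorem gives, for every $2<p<5/2$, two weak solutions of \eqref{Lady} that start from rest, have the same force in $L^{p'}(0,T;V')$, and satisfy the energy equality. So Ladyzhenskaya's uniqueness exponent $5/2$ is optimal in its natural class.

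Second, for $p\ge5/2$ the scalings $\mu\sim G^{s_p}$ and $h\sim G^{-s_p/2}$ are optimal: outside them, a time periodic reference solution can be unstable for the nudged system (Theorem \ref{thm:unstable}). For the Smagorinsky model the optimal threshold is $\mu\sim G$, compared with $G^{4/3}$ in \cite{CGJP}.

The obstacle to such examples is that a strongly sheared flow is very viscous, and so forces perturbations to be nearly rigid. We concentrate the shear on many thin nested cylindrical cans. A perturbation can still turn the cans relative to one another and bend their lids, and the bending drives the turning. This is a form of the lift-up effect \cite{EP}; the rigidity of finely layered media is familiar in elasticity \cite{CK}. The strategy of deriving non-uniqueness from an unstable forced background is that of \cite{Vishik,ABC}. A shooting argument on finite cascades, like the one in Section \ref{sec:sharp}, is used for the Navier--Stokes equations in \cite{HQSZ}.

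Some questions are not settled here. We prove no synchronization for $p<11/5$, and we do not know the optimal threshold for $11/5\le p<5/2$. Our counterexamples use time dependent forces with values in $V'$, so they give no lower bounds for steady forces in $L^2$.

\subsection*{Organization of this paper}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:model} contains the estimates for the model, and Section \ref{sec:sync} the synchronization theorem. The layered flow is studied in Section \ref{sec:layer} and applied in Section \ref{sec:sharp}. One technical lemma is proved in Appendix \ref{app}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The spaces $H$ and $V$ are the closures of the smooth, compactly supported, solenoidal fields in $L^2(\Omega)$ and $W^{1,p}(\Omega)$. Their elements are extended by zero. By Korn's inequality we may take $\|w\|_V=\|\D w\|_{L^p}$. Constants $c,C>0$ depend only on $p,\nu_0,\nu_1,\Omega$ unless we say otherwise. The interpolant $I_h$ is linear and satisfies
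\begin{equation}\label{Ih}
\|I_h\phi\|\le c_I\|\phi\|\quad(\phi\in L^2),\qquad \|\phi-I_h\phi\|\le c_0h\|\nabla\phi\|\quad(\phi\in H^1_0).
\end{equation}

Define operators with values in $V'$ by
\[
\langle Aw,\phi\rangle=(\mathbf T(\D w),\D\phi),\qquad \langle B(v,w),\phi\rangle=-\int v\cdot(\D\phi)w,\qquad B(w)=B(w,w).
\]
The form $B$ is symmetric, $\langle B(w),w\rangle=0$, and $\langle 2B(v,w),w\rangle=\int w\cdot(\D v)w$. The operator $A$ is the derivative of the convex functional
\[
\Phi(w)=\nu_0\|\D w\|^2+\tfrac{2\nu_1}{p}\|w\|_V^p .
\]
We put $N(w)=(1+\Phi(w))^{1/p}$, which is comparable to $1+\|w\|_V$. With $N=\infty$ on $H\setminus V$, this function is lower semicontinuous on $H$.

\subsection*{Basic inequalities}
For $\mathbf S(X)=2|X|^{p-2}X$ one has
\begin{equation}\label{S}
\begin{aligned}
(\mathbf S(X)-\mathbf S(Y)):(X-Y)&\ge c(|X|+|Y|)^{p-2}|X-Y|^2,\\
|\mathbf S(X)-\mathbf S(Y)|&\le C(|X|+|Y|)^{p-2}|X-Y|.
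\end{aligned}
\end{equation}
Consequently, with $e=v-w$,
\begin{equation}\label{A}
\langle Av-Aw,e\rangle\ge\nu_0\|\nabla e\|^2+c\|e\|_V^p,\qquad
\|Av-Aw\|_{V'}\le C(1+\|v\|_V+\|w\|_V)^{p-2}\|e\|_V .
\end{equation}
The H\"older, Gagliardo--Nirenberg and Young inequalities give
\begin{gather}
\|B(v,w)\|_{V'}\le\|v\|_{L^{2p'}}\|w\|_{L^{2p'}},\qquad
\|w\|_{L^{2p'}}\le C\|w\|^{1-\alpha}\|w\|_V^{\alpha},\qquad \alpha=\frac3{5p-6},\label{B}\\
|\langle B(v)-B(w),e\rangle|\le C\|w\|_V\|e\|^{2-\frac3p}\|\nabla e\|^{\frac3p}\le\frac{\nu_0}2\|\nabla e\|^2+C\|w\|_V^q\|e\|^2.\label{B2}
\end{gather}

For a bounded interval $I$, let $\W(I)$ be the space of $w\in L^p(I;V)$ with $w'\in L^{p'}(I;V')$. It embeds continuously in $C(\bar I;H)$ and compactly in $L^2(I;H)$, and its elements satisfy $\ddt\|w\|^2=2\langle w',w\rangle$. We use the following classical result; see \cite[Chapter 2]{Lions} and \cite[Chapter III]{Brezis}.

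\begin{thm}[\textbf{Monotone evolution equations}]\label{thm:mon}
Let $\mathcal A(t):V\to V'$ be continuous, measurable in $t\in I$, and such that, for some positive constants,
\[
\|\mathcal A(t)w\|_{V'}\le C(1+\|w\|_V)^{p-1},\qquad
\langle\mathcal A(t)v-\mathcal A(t)w,v-w\rangle\ge c\|v-w\|_V^p-C\|v-w\|^2 .
\]
For each initial value in $H$, the equation $w'+\mathcal A(t)w=0$ has a unique solution in $\W(I)$, and the solution map $H\to C(\bar I;H)$ is Lipschitz. If $\mathcal A(t)w=Aw-F_0$ with $F_0\in V'$, and the initial value lies in $V$, then $\Phi(w(t))-\langle F_0,w(t)\rangle$ is nonincreasing.
\end{thm}

\section{The Ladyzhenskaya Model}\label{sec:model}

A \emph{weak solution} of \eqref{Lady} is a function $u$ that belongs to $\W$ on bounded time intervals and solves
\begin{equation}\label{model}
u'+Au+B(u)=f .
\end{equation}
It satisfies the energy equality. For $p\ge11/5$, \eqref{B} shows that this is the usual class $L^\infty(0,T;H)\cap L^p(0,T;V)$, and a weak solution exists for every $u(0)\in H$ and $f\in L^{p'}(0,T;V')$; see \cite{Lions} or \cite[Section 3]{BKP}.

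\begin{prop}\label{prop:energy}
Let $G\ge2$ and $G_{p'}(f)\le G$. For each weak solution there is a time $t_*$, depending only on $\|u(0)\|$ and $G$, such that
\[
\|u(t)\|\le R,\qquad \int_t^{t+1}N(u)^p\le CG^{p'}\qquad\text{for } t\ge t_*,
\]
where $R=CG^{p'/2}\ge1$. If $\|f(t)\|_{V'}\le G$ for almost all $t$, one may take $R=CG^{1/(p-1)}$.
\end{prop}

\begin{proof}
The energy equality gives $\ddt\|u\|^2+c\|u\|_V^p\le C\|f\|_{V'}^{p'}$. For the first value of $R$, use $\|u\|^2\le C(1+\|u\|_V^p)$ and Gronwall's lemma. For the second, use $\|u\|^p\le C\|u\|_V^p$. Integration over $(t,t+1)$ gives the remaining bound.
\end{proof}

We next gain integrability in time by a comparison argument. It is in the spirit of nonlinear Calder\'on--Zygmund theory \cite{CP}, but acts in the time variable alone. In the next three statements $I=(t_0,t_1)$, the function $u\in\W(I)$ solves $u'+Au=F$, and
\[
N(t)=N(u(t)),\qquad E_k=\{t\in I:N(t)>k\},\qquad m(k)=\int_{E_k}N^p .
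\]
The sets $E_k$ are open, by lower semicontinuity. If $k\ge N(t_0)$, every component $(a,b)$ of $E_k$ has $N(a)\le k$.

\begin{lem}\label{lem:compare}
There is $C_1\ge1$ such that, if $k\ge N(t_0)$, $(a,b)$ is a component of $E_k$, $F_0\in V'$ and $k'\ge C_1(k+\|F_0\|_{V'}^{1/(p-1)})$, then
\[
\int_{(a,b)\cap E_{k'}}N^p\le C\int_a^b\|F-F_0\|_{V'}^{p'} .
\]
\end{lem}

\begin{proof}
Let $w'+Aw=F_0$ with $w(a)=u(a)$. Theorem \ref{thm:mon} and Young's inequality give $N(w)\le C(k+\|F_0\|_{V'}^{1/(p-1)})$ on $(a,b)$. Testing the equation for $u-w$ with $u-w$ gives
\[
\int_a^b\|u-w\|_V^p\le C\int_a^b\|F-F_0\|_{V'}^{p'}.
\]
Since $N(u)\le C(N(w)+\|u-w\|_V)$, we have $N(u)\le 2C\|u-w\|_V$ on $(a,b)\cap E_{k'}$ if $C_1$ is large.
\end{proof}

\begin{lem}\label{lem:iterate}
Let $\bar q>p$, $L\ge1$ and $\Gamma\ge0$. If $m(Lk)\le\frac12L^{p-\bar q}m(k)+\int_{E_k}\Gamma$ for all $k\ge k_0$, then
\[
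\int_IN^{\bar q}\le C_{\bar q}(Lk_0)^{\bar q-p}\int_IN^p+C_{\bar q}L^{(\bar q-p)\bar q/p}\int_I\Gamma^{\bar q/p}.
\]
\end{lem}

\begin{proof}
Let $N_n=\min\{N,n\}$ and $Y_n=\int_IN^pN_n^{\bar q-p}=(\bar q-p)\int_0^nk^{\bar q-p-1}m(k)\,dk<\infty$. Then
\[
Y_n\le Y_{Ln}=L^{\bar q-p}(\bar q-p)\int_0^nk^{\bar q-p-1}m(Lk)\,dk
\le(Lk_0)^{\bar q-p}\int_IN^p+\frac12Y_n+L^{\bar q-p}\int_I\Gamma N_n^{\bar q-p}.
\]
The last integral is at most $\|\Gamma\|_{L^{\bar q/p}}Y_n^{1-p/\bar q}$. Apply Young's inequality and let $n\to\infty$.
\end{proof}

Taking $F_0=0$ and $L=C_1$, and summing over the components of $E_k$, we obtain the following.

\begin{prop}\label{prop:maxreg}
For each $\bar q>p$ there is $\varepsilon>0$ such that, if $k_0\ge N(t_0)$ and $\|F\|_{V'}^{p'}\le\varepsilon N^p+\Gamma$ on $E_{k_0}$, then
\[
\int_IN^{\bar q}\le C_{\bar q}\,k_0^{\bar q-p}\int_IN^p+C_{\bar q}\int_I\Gamma^{\bar q/p}.
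\]
\end{prop}

\begin{thm}[\textbf{Bound in the uniqueness class}]\label{thm:reg}
Let $p\ge11/5$, $s=\max\{p',s_p\}$, $G\ge2$ and $G_s(f)\le G$. Let $R$ and $t_*$ be as in Proposition \ref{prop:energy}. Every weak solution satisfies $\int_t^{t+1}\|u\|_V^q\le\mathcal K$ for $t\ge t_*+1$, where
\begin{equation}\label{K}
\mathcal K=\begin{cases}
CG^{s_p},& p\ge\frac52,\\[2pt]
C\big(G^{s_p}+G^{p'}R^{\beta}\big),\quad \beta=\dfrac{2(5p-9)(5-2p)}{(5p-11)(2p-3)},& \frac{11}5<p<\frac52,\\[8pt]
\exp\big(CR^{4/5}\log G\big),& p=\frac{11}5 .
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
If $p\ge5/2$, then $q\le p$, and the claim follows from Proposition \ref{prop:energy} and H\"older's inequality. Let $p<5/2$. Choose $t_0\in(t-1,t)$ with $N(t_0)\le k_0:=CG^{1/(p-1)}$, where $k_0\ge2$. Put $I=(t_0,t+1)$, $F=f-B(u)$ and $\Gamma=\|f\|_{V'}^{p'}$. Then
\[
\int_IN^p\le CG^{p'},\qquad \int_I\Gamma^{q/p}\le CG^{s_p},\qquad k_0^{q-p}G^{p'}\le CG^{s_p}.
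\]

\step{I} \emph{The case $p>11/5$.} By \eqref{B}, $\|B(u)\|_{V'}\le CR^{2-2\alpha}N^{2\alpha}$, and $2\alpha<p-1$. Hence Proposition \ref{prop:maxreg} applies with $\bar q=q$, with $C\Gamma$ in place of $\Gamma$, and with $k_0+CR^{(2-2\alpha)/(p-1-2\alpha)}$ in place of $k_0$. Since $(q-p)(2-2\alpha)/(p-1-2\alpha)=\beta$, this gives \eqref{K}.

\step{II} \emph{A first gain for $p=11/5$.} This step is a quantitative form of the reverse H\"older argument of \cite{BKP}. Now $\alpha=3/5$. With $\varrho=R^{4/5}\le CG$ we have
\[
\|Au\|_{V'}+\|B(u)\|_{V'}\le C\varrho N^{p-1}.
\]
Let $k\ge k_0$, and let $(a,b)$ be a component of $E_k$. Testing \eqref{model} with $u-u(a)$ gives
\[
\frac12\ddt\|u-u(a)\|^2+\langle Au,u\rangle=\langle Au+B(u),u(a)\rangle+\langle f,u-u(a)\rangle .
\]
On $(a,b)$ we have $\langle Au,u\rangle\ge N^p/2$ and $\|u(a)\|_V\le Ck\le CN$. Therefore
\begin{equation}\label{rh}
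\sup_{(a,b)}\|u-u(a)\|^2+\int_a^bN^p\le C\varrho k\int_a^bN^{p-1}+C\int_a^b\Gamma .
\end{equation}
Sum over the components, multiply by $\gamma k^{\gamma-1}$ with $0<\gamma\le q-p$, and integrate over $k_0<k<n$. For $Z_n=\int_IN^pN_n^\gamma$ this yields
\[
Z_n\le k_0^\gamma\int_IN^p+C\varrho\gamma Z_n+C\int_I\Gamma N_n^\gamma
\le CG^{s_p}+\Big(C\varrho\gamma+\frac14\Big)Z_n+C\int_I(1+\Gamma^{q/p}).
\]
We take $\gamma=c/\varrho$ and let $n\to\infty$. Then $\int_IN^{p+\gamma}\le CG^{s_p}$, so $m(k)\le CG^{s_p}k^{-\gamma}$. Also $\int_{E_k}\Gamma\le CG^{p'}m(k)^{1-p/q}$, because $|E_k|\le m(k)$. Returning to \eqref{rh}, we find
\begin{equation}\label{osc}
\sup_{(a,b)}\|u-u(a)\|^2\le C\varrho\,m(k)+C\int_{E_k}\Gamma\le G^Ck^{-c/\varrho}.
\end{equation}

\step{III} \emph{Conclusion for $p=11/5$.} On each component apply Lemma \ref{lem:compare} with $F_0=-B(u(a))$. Since $\|F_0\|_{V'}\le C\varrho k^{p-1}$, we may take $k'=Lk$ with $L=C\varrho^{1/(p-1)}\le G^C$. By \eqref{B},
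\[
\|F-F_0\|_{V'}\le\|f\|_{V'}+\|B(u+u(a),u-u(a))\|_{V'}\le\|f\|_{V'}+CR^{2/5}\|u-u(a)\|^{2/5}N^{p-1}.
\]
Together with \eqref{osc} this gives
\[
m(Lk)\le G^Ck^{-c/\varrho}m(k)+C\int_{E_k}\Gamma .
\]
The coefficient of $m(k)$ is at most $\frac12L^{p-q}$ once $k\ge G^{C'\varrho}$, for a suitable constant $C'$. Lemma \ref{lem:iterate} now gives $\int_IN^q\le G^{C\varrho}$.
\end{proof}

\begin{remark}
If $u(0)\in V$, the proof applies from $t_0=0$ after enlarging $G$. By \eqref{B2}, the weak solution is then unique for every $f\in L^{s_p}(0,T;V')$, when $11/5\le p<5/2$. Theorem \ref{thm:fail} shows that $s_p$ is optimal here too.
\end{remark}

\section{The case $p\ge\frac{11}5$ with no-slip boundary conditions}\label{sec:sync}

Given a weak solution $u$, the nudged system is
\begin{equation}\label{DA}
v'+Av+B(v)=f-\mu I_h(v-u).
\end{equation}
Its weak solutions are defined as for \eqref{model}. For $p\ge11/5$ they exist for every $v(0)\in H$ by the same Galerkin argument, since the only new term in $v$ is linear and bounded on $L^2$.

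\begin{thm}[\textbf{Synchronization}]\label{thm:sync}
Let $p\ge11/5$, $s=\max\{p',s_p\}$, $G\ge2$ and $G_s(f)\le G$. Let $u$ be any weak solution of \eqref{model} and $v$ any weak solution of \eqref{DA}. Assume that
\[
\mu\ge C\mathcal K,\qquad \mu c_0^2h^2\le\nu_0,
\]
with $\mathcal K$ given by \eqref{K}. Then
\begin{equation}\label{decay}
\|v(t)-u(t)\|^2\le \exp\Big(-\frac\mu2(t-t'-1)\Big)\|v(t')-u(t')\|^2\qquad\text{for } t\ge t'\ge t_*+1 .
\end{equation}
\end{thm}

\begin{proof}
We follow \cite{CGJP}. For $e=v-u$, \eqref{Ih} gives
\[
-\mu(I_he,e)\le\frac\mu2\|e-I_he\|^2-\frac\mu2\|e\|^2\le\frac{\nu_0}2\|\nabla e\|^2-\frac\mu2\|e\|^2 .
\]
Testing the equation for $e$ with $e$, and using \eqref{A} and \eqref{B2}, we obtain
\[
\ddt\|e\|^2+\big(\mu-C_2\|u\|_V^q\big)\|e\|^2\le0 .
\]
If $\mu\ge2C_2\mathcal K$, Theorem \ref{thm:reg} gives $C_2\int_{t'}^t\|u\|_V^q\le\frac\mu2(t-t'+1)$. Gronwall's lemma concludes the proof.
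\end{proof}

\begin{remark}
Sections \ref{sec:model} and \ref{sec:sync} hold without change for periodic fields of zero mean. For a steady force and $p=11/5$ we have $R=CG^{5/6}$, so $\mathcal K=\exp(CG^{2/3}\log G)$.
\end{remark}

\section{Amplification by a layered flow}\label{sec:layer}

In this section $p>2$ is arbitrary.

\subsection{The layered flow}
We use cylindrical coordinates $(r,\theta,z)$ with unit vectors $\hat r,\hat\theta,\hat z$, and write $x^\perp=r\hat\theta$. Let
\[
\sigma=\max\{r,|z|\},\qquad \bn=\nabla\sigma,\qquad \Sigma_s=\{\sigma=s\},\qquad \Lambda=\{1<\sigma<2\}.
\]
Each $\Sigma_s$ is a closed can with unit normal $\bn$. Up to a null set, the shell $\Lambda$ consists of the \emph{lids} $\Lambda_\pm=\Lambda\cap\{\pm z>r\}$ and the \emph{wall} $\Lambda_0=\Lambda\cap\{r>|z|\}$. We note that $\int_{\Sigma_s}r^2=5\pi s^4$.

Let $\omega(s)=(s-1)^3(2-s)^3(2s-3)$ on $[1,2]$, extended by zero. It satisfies
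\begin{equation}\label{moments}
\int\omega'(s)\,ds=\int s\,\omega'(s)\,ds=0 .
\end{equation}
Put
\[
\gamma(s)=\frac{\omega'(s)}{5\pi s^4},\qquad U=\omega(\sigma)x^\perp,\qquad g=\gamma(\sigma)x^\perp .
\]

Let $\chi$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $0$ on $[\frac12,1)$. For $1/\delta\in\mathbb N$ define $\chi_\delta=\chi(\sigma/\delta)$ and
\[
\sigma_\delta^+=2\int_0^\sigma\chi(s/\delta)\,ds,\qquad \sigma_\delta^-=2\sigma-\sigma_\delta^+,\qquad
U_\delta=\omega(\sigma_\delta^+)x^\perp,\qquad g_\delta=\gamma(\sigma_\delta^-)x^\perp .
\]
The fields $U_\delta$ and $g_\delta$ are solenoidal, supported in $\bar\Lambda$ and uniformly Lipschitz. They converge uniformly to $U$ and $g$ as $\delta\to0$. Writing $\odot$ for the symmetrized tensor product, we have
\begin{equation}\label{layers}
\D U_\delta=2\chi_\delta\,\omega'(\sigma_\delta^+)\,x^\perp\odot\bn,\qquad \chi_\delta\,\D g_\delta=0 .
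\end{equation}
Thus $U_\delta$ is sheared only on the layers $\{\chi_\delta=1\}$, and $g_\delta$ moves each of these layers rigidly.

A field is called \emph{meridional} if it is axisymmetric and has no $\hat\theta$ component. Let $\mathcal M_0$ be the space of smooth, compactly supported, solenoidal, meridional fields $\psi$ with $\psi_r=0$ in $\Lambda$. Let $\mathcal M$ be its closure in $L^2(\R^3)$. Define
\[
\Pi(e)=2\int_{\{\sigma<1\}}r\,e_r ,
\]
let $\psi_*\in\mathcal M$ represent the restriction of $\Pi$ to $\mathcal M$, and put $\ell(e)=(e,\psi_*)$.

For a similarity $S(x)=x_S+\rho Ox$, with $O$ orthogonal, we write $S_*w=\rho^{-3/2}O\,w\circ S^{-1}$. This operator is unitary on $L^2(\R^3)$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:M}
\begin{enumerate}
\item[(a)] Every solenoidal meridional field in $L^2(\R^3)$ whose radial component vanishes in $\Lambda$ belongs to $\mathcal M$.
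\item[(b)] For each $\psi\in\mathcal M_0$ there are solenoidal meridional fields $\psi_\delta$, equal to $\psi$ outside $\Lambda$, with
\[
|\nabla\psi_\delta|\le C_\psi,\qquad |\psi_\delta-\psi|\le C_\psi\delta,\qquad \int_\Lambda\chi_\delta|\D\psi_\delta|^2\le C_\psi\sqrt\delta .
\]
\item[(c)] Let $O_0x=-(x_3,x_1,x_2)$ and $\lambda\in\{1,2\}$. There is $x_*\in\R^3$ such that the similarity $\mathcal T(x)=x_*+\lambda O_0(x-x_*)$ satisfies $(g,\mathcal T_*\psi_*)\ne0$.
\end{enumerate}
\end{lem}

\subsection{Rigidity}
The following lemma identifies the dynamics of perturbations that do not stretch the cans.

\begin{lem}\label{lem:rigid}
Let $e\in H^1(\R^3)$ be solenoidal. Suppose that, almost everywhere in $\Lambda$, $\mathbf t\cdot(\D e)\mathbf t=0$ for all $\mathbf t\perp\bn$. Then
\[
\int e\cdot(\D U)e=\ell(e)\,(e,g),\qquad 2\int e\cdot(\D g)U=-\|g\|^2\ell(e).
\]
\end{lem}

\begin{proof}
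For almost every $s\in(1,2)$, the restriction of $e$ lies in $H^1(\Sigma_s)$ and has zero tangential strain. On the lids $z=\pm s$, its horizontal part is then a planar rigid motion $a^\pm+b^\pm x^\perp$. On the wall,
\[
\partial_ze_z=0,\qquad s\,\partial_ze_\theta+\partial_\theta e_z=0,\qquad \partial_\theta e_\theta+e_r=0 .
\]
By the first two equations, $e_\theta$ is affine in $z$. Matching its traces on the two rims gives
\[
e_\theta=(a+zd)\cdot\hat\theta+s(b+b_1z),\qquad\text{where } a\pm sd=a^\pm,\quad b\pm sb_1=b^\pm .
\]
Periodicity of $e_z$ in $\theta$ forces $b_1=0$. It follows that the horizontal part of $e$ equals $a+zd+bx^\perp$ on all of $\Sigma_s$, and that $e_z+d\cdot x$ is constant on the wall of $\Sigma_s$.

Since $e$ is solenoidal, we also have $\bn\cdot(\D e)\bn=0$. On the wall this says $\partial_re_r=0$, so $a$ and $d$ do not depend on $s$. On the lids it says $\partial_ze_z=0$, which therefore holds throughout $\Lambda$. Hence
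\[
e=\mathbf R+b(\sigma)x^\perp+w\hat z\quad\text{in }\Lambda,\qquad \mathbf R=a+zd-(d\cdot x)\hat z .
\]
Here $\mathbf R$ is a fixed rigid motion. The function $w$ depends only on $r$ where $r>1$, and $w=w_\pm(x_1,x_2)$ where $r<1$ and $\pm z>0$.

In particular, the mean of $e_r$ in $\theta$ vanishes in $\Lambda$. The orthogonal projection of $e$ onto the meridional fields is obtained by averaging in $\theta$ and dropping the $\hat\theta$ component. It is solenoidal, so it lies in $\mathcal M$ by Lemma \ref{lem:M}(a). The projection changes neither $\Pi$ nor $\ell$, so $\Pi(e)=\ell(e)$. The divergence theorem then gives
\begin{equation}\label{flux}
\int_{\Sigma_s}r^2\,e\cdot\bn=2\int_{\{\sigma<s\}}re_r=\ell(e),\qquad 1<s<2 .
\end{equation}
Since $2e\cdot(\D g)U=\gamma'(\sigma)\omega(\sigma)r^2\,e\cdot\bn$ and $\int\gamma'\omega=-\int\gamma\omega'=-\|g\|^2$, the second identity follows.

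For the first, we have
\[
e\cdot(\D U)e=\omega'(\sigma)(e\cdot\bn)\big(\mathbf R\cdot x^\perp+b(\sigma)r^2\big).
\]
By \eqref{flux}, the term containing $b$ integrates to $\ell(e)\int\omega'b=\ell(e)(e,g)$. Next,
\[
\int_{\Sigma_s}(\mathbf R\cdot\bn)(\mathbf R\cdot x^\perp)=\int_{\{\sigma<s\}}\big((\mathbf R\cdot\nabla)\mathbf R\big)\cdot x^\perp=-\frac12\int_{\{\sigma<s\}}x^\perp\cdot\nabla|\mathbf R|^2=0 .
\]
As $w$ is axisymmetric for $r>1$, this leaves
\[
\int_{\Sigma_s}(e\cdot\bn)(\mathbf R\cdot x^\perp)=\sum_\pm\pm\int_{\{r<1\}}w_\pm\,(a\pm sd)\cdot x^\perp\,dx_1dx_2 .
\]
This is affine in $s$, so its integral against $\omega'$ vanishes by \eqref{moments}.
\end{proof}

We denote the defects in these identities, at finite $\delta$, by
\[
X_\delta(e)=\int e\cdot(\D U_\delta)e-\ell(e)(e,g),\qquad Y_\delta(e)=2\int e\cdot(\D g_\delta)U_\delta+\|g\|^2\ell(e).
\]
Clearly $|X_\delta(e)|+|Y_\delta(e)|^2\le C\|e\|^2$.

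\begin{lem}\label{lem:static}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for $\delta\le1/C_\varepsilon$ and all solenoidal $e\in H^1(\R^3)$,
\[
|X_\delta(e)|+|Y_\delta(e)|^2\le\varepsilon\Big(\|e\|_{H^1}^2+C_\varepsilon\int|\D U_\delta|^{p-2}|\D e|^2\Big).
\]
\end{lem}

\begin{proof}
Otherwise there are $\delta_n\to0$ and solenoidal $e_n$ with
\[
\|e_n\|_{H^1}\le1,\qquad \int|\D U_{\delta_n}|^{p-2}|\D e_n|^2\to0,\qquad |X_{\delta_n}(e_n)|+|Y_{\delta_n}(e_n)|^2\ge\varepsilon .
\]
We may assume that $e_n\to e$ weakly in $H^1$ and strongly in $L^2(\Lambda)$. Let $\Theta$ be a smooth symmetric tensor field with $\Theta\bn=0$, compactly supported in the part of $\Lambda_0\cup\Lambda_+\cup\Lambda_-$ where $r\omega'(\sigma)\ne0$. By \eqref{layers}, $\chi_{\delta_n}\D e_n\to0$ in $L^2$ on the support of $\Theta$. Moreover $\nabla\cdot(\chi_\delta\Theta)=\chi_\delta\nabla\cdot\Theta$, and $\chi_\delta\to\frac12$ weakly-$*$. Hence
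\[
0=\lim\int\chi_{\delta_n}\Theta:\D e_n=-\lim\int\chi_{\delta_n}e_n\cdot(\nabla\cdot\Theta)=\frac12\int\Theta:\D e .
\]
So Lemma \ref{lem:rigid} applies to $e$. Since $\D U_\delta\to\D U$ and $(\D g_\delta)U_\delta\to(\D g)U$ weakly-$*$ in $L^\infty$, both defects tend to zero. This is a contradiction.
\end{proof}

\subsection{One pulse}
Fix $0\le\eta\in C_c^\infty(0,1)$ with $\int\eta=1$. Given $M\ge1$, $\kappa\in(0,1)$, and a similarity $S$ of ratio $\rho<1$, define the \emph{pulse} on $[t_0,t_0+\tau]$ by
\begin{equation}\label{pulse}
\bar u(t)=\frac{M\rho^{5/2}}{\tau}\,\eta\Big(\frac{t-t_0}\tau\Big)S_*U_\delta,\qquad \tau=\kappa\rho^2,\qquad \frac1\delta=\lceil\rho^{-4p}\rceil .
\end{equation}
Let $\vartheta\in\{0,\frac12\}$ and $K=\mu I_h$. We study the equation
\begin{equation}\label{E}
e'+A(\bar u+(1-\vartheta)e)-A(\bar u-\vartheta e)+2B(\bar u,e)+(1-2\vartheta)B(e)+Ke=0 .
\end{equation}
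It is the equation for $e=v-u$ when $u=\bar u-\vartheta e$ solves \eqref{model} and $v=\bar u+(1-\vartheta)e$ solves \eqref{DA}. We say that $K$ is \emph{negligible} on a ball $\mathcal B\subset\Omega$, at scale $\rho$, if
\begin{equation}\label{neg}
(Kw,w)\ge-\rho^{-2}\|w\|^2,\qquad |(Kw,\phi)|\le\rho^{-2}\|w\|\|\phi\|
\end{equation}
for all $w,\phi\in V$ with $\phi$ supported in $\mathcal B$.

\begin{prop}\label{prop:pulse}
For each $M\ge1$ there are $\kappa,\rho_*\in(0,1)$ and $L_0\ge3$ with the following property. Suppose that $\rho\le\rho_*$, that $\mathcal B=S(\{|x|<L_0\})\subset\Omega$, and that \eqref{neg} holds. If $e\in\W(t_0,t_0+\tau)$ solves \eqref{E} and $\|e(t_0)\|\le\rho^{5/2}$, then
\begin{gather}
\sup_{[t_0,t_0+\tau]}\|e\|^2+\int_{t_0}^{t_0+\tau}\|e\|_V^p\le C_M\|e(t_0)\|^2,\label{crude}\\
\big\|e(t_0+\tau)+M\,(e(t_0),S_*\psi_*)\,S_*g\big\|\le2\|e(t_0)\| .\label{rankone}
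\end{gather}
\end{prop}

\begin{proof}
Testing \eqref{E} with $e$ gives $\ddt\|e\|^2+c\|e\|_V^p\le C(M\tau^{-1}+\rho^{-2})\|e\|^2$, and \eqref{crude} follows. We prove \eqref{rankone}.

\step{I} \emph{Rescaling.} Replace $e$ by $\tau\rho^{-5/2}S_*^{-1}e(t_0+\tau t)$, for $0\le t\le1$. The pulse becomes $\bar u=M\eta U_\delta$. The viscosities $\nu_0$ and $\nu_1$ become
\[
\nu_0\kappa\qquad\text{and}\qquad\bar\nu=\nu_1\kappa\tau^{2-p},
\]
and the factor $\rho^{-2}$ in \eqref{neg} becomes $\kappa$. The norm $y=\|e(0)\|$ now satisfies $y\le\tau$. Hence
\begin{equation}\label{param}
y\le\kappa,\qquad \bar\nu y^{p-2}\le\nu_1\kappa,\qquad\text{and}\qquad \bar\nu\to\infty,\quad \bar\nu\sqrt\delta\to0\quad\text{as }\rho\to0 .
\end{equation}
Let $\mathcal D=\int(|\D\bar u|+|\D e|)^{p-2}|\D e|^2\,dx$. By \eqref{S},
\begin{equation}\label{en}
\frac12\ddt\|e\|^2+\nu_0\kappa\|\nabla e\|^2+c\bar\nu\mathcal D\le-M\eta\int e\cdot(\D U_\delta)e+\kappa\|e\|^2 .
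\end{equation}
Gronwall's lemma gives, uniformly in $\kappa$ and $\rho$,
\begin{equation}\label{apriori}
\sup_{[0,1]}\|e\|^2+\int_0^1\big(\kappa\|\nabla e\|^2+\bar\nu\mathcal D\big)\,dt\le C_My^2 .
\end{equation}

Below, $o(1)$ tends to zero as $\rho\to0$ with the other parameters fixed, uniformly in $e$, $S$ and $K$. We claim that
\begin{equation}\label{defects}
\int_0^1\eta\,\big(|X_\delta(e)|+|Y_\delta(e)|^2\big)\,dt\le o(1)\,y^2 .
\end{equation}
Indeed, the times at which $\eta\le\eta_0$ contribute at most $C_M\eta_0y^2$. By Lemma \ref{lem:static} and \eqref{apriori}, for small $\rho$ the other times contribute at most $C_M\varepsilon(\kappa^{-1}+C_\varepsilon\eta_0^{2-p}\bar\nu^{-1})y^2$. Since $\eta_0$ and $\varepsilon$ are arbitrary, the claim follows.

\step{II} \emph{Two test functions.} Let $\psi\in\mathcal M_0$, and take $L_0$ so large that $\psi$ is supported in $\{|x|<L_0\}$. For $\phi=\psi_\delta$ or $\phi=g_\delta$, equation \eqref{E} reads
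\begin{equation}\label{test}
\ddt(e,\phi)=2M\eta\int e\cdot(\D\phi)U_\delta+\mathcal E_\phi .
\end{equation}
We claim that
\[
\int_0^1|\mathcal E_\phi|\,dt\le\big(C_{M,\psi}\,\kappa^{1/p}+o(1)\big)y .
\]
By \eqref{param} and \eqref{apriori}, the terms coming from $B(e)$, from $K$ and from the linear viscosity contribute at most $C_{M,\psi}\sqrt\kappa\,y$. By \eqref{S} and the Cauchy--Schwarz inequality, the nonlinear viscosity contributes at most
\[
C_M\,y\,\Big(\bar\nu\iint\big(|\D U_\delta|^{p-2}+|\D e|^{p-2}\big)|\D\phi|^2\Big)^{1/2}.
\]
By \eqref{layers} and Lemma \ref{lem:M}(b), $\bar\nu\int|\D U_\delta|^{p-2}|\D\phi|^2\le C_\psi\bar\nu\sqrt\delta=o(1)$. Since $\iint|\D e|^p\le C_My^2/\bar\nu$, H\"older's inequality gives
\[
\bar\nu\iint|\D e|^{p-2}|\D\phi|^2\le C_{M,\psi}\,(\bar\nu y^{p-2})^{2/p}\le C_{M,\psi}\,\kappa^{2/p}.
\]
This proves the claim.

\step{III} \emph{Conclusion.} Let $\epsilon$ stand for any quantity whose absolute value is at most
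\[
C_M\|\psi-\psi_*\|+C_{M,\psi}\,\kappa^{1/p}+o(1),
\]
and put $l=\ell(e(0))$. Since $\psi_\delta$ is meridional, $(\D\psi_\delta)x^\perp=(\psi_\delta)_r\,\hat\theta$, which is bounded by $C_\psi\delta$ in $\Lambda$. So \eqref{test} with $\phi=\psi_\delta$ gives
\[
\ell(e(t))=l+\epsilon y,\qquad 0\le t\le1 .
\]
Using this and \eqref{defects} in \eqref{test} with $\phi=g_\delta$, we get
\[
(e(t),g)=(e(0),g)-Ml\|g\|^2\int_0^t\eta+\epsilon y .
\]
Inserting both relations and \eqref{defects} in \eqref{en}, we get
\[
\|e(1)\|^2\le y^2-2Ml\,(e(0),g)+M^2l^2\|g\|^2+\epsilon y^2 .
\]
Therefore
\[
\|e(1)+Mlg\|^2=\|e(1)\|^2+2Ml\,(e(1),g)+M^2l^2\|g\|^2\le(1+\epsilon)y^2 .
\]
We make $|\epsilon|\le3$ by choosing first $\psi$, then $\kappa$, and finally $\rho_*$. Undoing the rescaling gives \eqref{rankone}.
\end{proof}

Take $\mathcal T$ from Lemma \ref{lem:M}(c). Put $c_*=|(g,\mathcal T_*\psi_*)|$ and $c_1=c_*/(4\|g\|)$, and define the cone
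\[
\mathcal C_S=\{e\in H:|(e,S_*\psi_*)|\ge c_1\|e\|\}.
\]

\begin{cor}\label{cor:cone}
If $M$ is large enough, then in the setting of Proposition \ref{prop:pulse}, $e(t_0)\in\mathcal C_S$ implies
\[
e(t_0+\tau)\in\mathcal C_{S\circ\mathcal T},\qquad \|e(t_0+\tau)\|\ge8\|e(t_0)\| .
\]
\end{cor}

\begin{proof}
Let $l=|(e(t_0),S_*\psi_*)|$, so that $\|e(t_0)\|\le l/c_1$. For large $M$, \eqref{rankone} gives
\[
\tfrac12Ml\|g\|\le\|e(t_0+\tau)\|\le2Ml\|g\|,\qquad |(e(t_0+\tau),S_*\mathcal T_*\psi_*)|\ge\tfrac12Ml\,c_* .
\]
Both claims follow.
\end{proof}

From now on $M$, $\kappa$, $\rho_*$ and $L_0$ are fixed, and constants may depend on them. Since $c_1\le\|\psi_*\|/4$, the cone $\mathcal C_S$ contains $S_*\psi$ for a fixed nonzero $\psi\in\mathcal M_0$ close to $\psi_*$, after enlarging $L_0$ if necessary.

Put $W=\rho^{3/p-2}\ge1$, so that $W^{p-1}=\rho^{-2/s_p}$. The pulse satisfies
\begin{equation}\label{size}
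\begin{gathered}
\|\bar u\|_{L^\infty}\le C\rho^{-1},\qquad \|\bar u\|\le C\rho^{1/2},\qquad \|\bar u\|_V\le CW,\\
\tau^{-1}\|\bar u\|_{V'}+\|\bar u'\|_{V'}+\|B(\bar u)\|_{V'}\le C\rho^{1-3/p}\le CW^{p-1}.
\end{gathered}
\end{equation}
For the second line we use that a solenoidal field $w$ supported in $\mathcal B$ has zero mean. By Poincar\'e's inequality on $\mathcal B$, it therefore satisfies $\|w\|_{V'}\le C\rho\|w\|_{L^{p'}}$.

\section{Sharpness of the conditions}\label{sec:sharp}

We begin with the dependence on the Grashof number. By \emph{volume elements} we mean the interpolant that averages over the cells of a partition of $\Omega$.

\begin{thm}[\textbf{Optimality of the thresholds}]\label{thm:unstable}
Let $p\ge11/5$. There is $C$ with the following property. Let $\rho\le\rho_*$, and let $\mathcal B_0\subset\Omega$ be a ball of radius $C\rho$. Then there are a time periodic force with $\|f(t)\|_{V'}\le C\rho^{-2/s_p}$ and a time periodic weak solution $u$ of \eqref{model} such that the following holds. Suppose that either
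\begin{enumerate}
\item[(a)] $\mu c_I\le\rho^{-2}$, or
\item[(b)] $\mu\ge0$ is arbitrary, $I_h$ is given by volume elements, and $\mathcal B_0$ lies in one cell.
\end{enumerate}
Then there are weak solutions $v$ of \eqref{DA} with $\|v(0)-u(0)\|$ arbitrarily small and
\[
\sup_{t\ge0}\|v(t)-u(t)\|>\rho^{5/2}.
\]
Moreover, there is no $t_*$ for which \eqref{decay} holds for all these solutions.
\end{thm}

With $G=C\rho^{-2/s_p}$, this says that stable synchronization requires $\mu c_I\ge cG^{s_p}$. For cubic cells of side $h$ it also requires $h\le CG^{-s_p/2}$, however large $\mu$ may be. For $p\ge5/2$ these are the scalings of Theorem \ref{thm:sync}.

\begin{proof}
Take $\lambda=1$. Let $x_0$ be the center of $\mathcal B_0$, and set $S_n(x)=x_0+\rho O_0^n(x-x_*)$. Then $S_{n+1}=S_n\circ\mathcal T$ and $S_{n+6}=S_n$. If $C$ is large, all the balls $S_n(\{|x|<L_0\})$ lie in $\mathcal B_0$. Let $u$ be the pulse associated with $S_n$ on $[n\tau,(n+1)\tau]$, and let $f=u'+Au+B(u)$. The bound on $f$ follows from \eqref{A} and \eqref{size}.

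Condition \eqref{neg} is clear in case (a). In case (b), $I_h$ is an orthogonal projection, and it annihilates the solenoidal fields supported in $\mathcal B_0$, so \eqref{neg} holds again.

Let $v(0)-u(0)$ be a small nonzero multiple of $(S_0)_*\psi$. The difference $e=v-u$ solves \eqref{E} with $\vartheta=0$. By Corollary \ref{cor:cone}, $\|e(n\tau)\|$ is multiplied by at least $8$ at each step until it exceeds $\rho^{5/2}$. By \eqref{crude}, this period of growth becomes arbitrarily long as $e(0)\to0$, which is incompatible with \eqref{decay}.
\end{proof}

Finally, we show that the integrability assumed of the force cannot be weakened.

\begin{thm}[\textbf{Non-uniqueness and failure of synchronization}]\label{thm:fail}
Let $2<p<5/2$ and $p'\le s<s_p$. Let $\mu\ge0$ and $\varepsilon>0$, and let $I_h$ be any bounded linear operator on $L^2$.
\begin{enumerate}
\item[(i)] There are $T>0$, a force with $\|f\|_{L^s(0,T;V')}\le\varepsilon$, and weak solutions $u$ of \eqref{model} and $v$ of \eqref{DA} on $(0,T)$, such that $u(0)=v(0)=0$ and $u\ne v$. Both belong to $L^{(p-1)s}(0,T;V)$. In particular, taking $\mu=0$, weak solutions of \eqref{Lady} are not unique.
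\item[(ii)] If $p\ge11/5$, then for each $v_0\in H$ there are a force with $G_s(f)\le\varepsilon$ and global weak solutions $u$ of \eqref{model} and $v$ of \eqref{DA}, such that $u(0)=0$, $v(0)=v_0$, and
\[
\limsup_{t\to\infty}\|v(t)-u(t)\|>0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $\lambda=2$ and $x_0\in\Omega$, and set
\begin{gather*}
\rho_j=2^{-j},\qquad S_j(x)=x_0+\rho_jO_0^{-j}(x-x_*),\qquad W_j=\rho_j^{3/p-2},\\
\tau_j=\kappa\rho_j^2,\qquad t_j=\sum_{i>j}\tau_i,\qquad \mathcal I_j=(t_j,t_{j-1}).
\end{gather*}
Then $S_{j-1}=S_j\circ\mathcal T$. Let $j_0$ be so large that $\rho_{j_0}\le\rho_*$, $\|K\|\le\rho_{j_0}^{-2}$, $T:=t_{j_0-1}<1$, and $S_j(\{|x|<L_0\})\subset\Omega$ for all $j\ge j_0$. On $\mathcal I_j$, for $j\ge j_0$, let $\bar u$ be the pulse associated with $S_j$. We use \eqref{E} with $\vartheta=\frac12$, for which the term $B(e)$ is absent. The constants below do not depend on $j$, $j_0$ or $K$.

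\step{I} \emph{A solution of \eqref{E} that emerges from zero.} On $[t_J,T]$ the field $\nabla\bar u$ is bounded, so Theorem \ref{thm:mon} applies to \eqref{E}. Let $e^J$ be the solution with $e^J(t_J)=a\,(S_J)_*\psi$, where $a\ge0$. The quantity
\[
\max_{j_0\le j\le J}\rho_j^{-5/2}\|e^J(t_j)\|
\]
is continuous in $a$, vanishes at $a=0$, and tends to infinity with $a$. Choose $a$ so that it equals $1$. Corollary \ref{cor:cone} then applies on each $\mathcal I_j$ in turn. Since $8>2^{5/2}$, the maximum is attained at $j=j_0$.

Fix $j$. By \eqref{crude} and the equation, the $e^J$ with $J>j$ are bounded in $\W(t_{j+1},T)$. A subsequence therefore converges in $H$ at some time in $\mathcal I_{j+1}$. By Theorem \ref{thm:mon}, it converges in $C([t_j,T];H)$ to a solution. A diagonal argument and \eqref{crude} yield a solution $e$ on $(0,T]$ with
\begin{equation}\label{limit}
\|e(t_{j_0})\|=\rho_{j_0}^{5/2},\qquad \sup_{\mathcal I_j}\|e\|^2+\int_{\mathcal I_j}\|e\|_V^p\le C\rho_j^5\qquad(j\ge j_0).
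\end{equation}

\step{II} \emph{Higher integrability.} Since $A$ is odd, $w=e/2$ solves $w'+Aw=F$ with
\[
F=\frac12\sum_\pm\big(Aw-A(w\pm\bar u)\big)-2B(\bar u,w)-Kw .
\]
On $\mathcal I_{j+1}\cup\mathcal I_j$, \eqref{size} and \eqref{limit} give
\begin{equation}\label{lower}
\|B(\bar u,w)\|_{V'}+\|Kw\|_{V'}\le C(\rho_j^{-1}+\rho_j^{-2})\|w\|\le C .
\end{equation}
By \eqref{A} and Young's inequality, it follows that
\[
\|F\|_{V'}^{p'}\le\varepsilon'N(w)^p+C_{\varepsilon'}W_j^p\qquad\text{for every }\varepsilon'>0 .
\]
By \eqref{limit}, the integral of $N(w)^p$ over $\mathcal I_{j+1}\cup\mathcal I_j$ is at most $C\tau_j$. In particular, $N(w)\le C$ at some time in $\mathcal I_{j+1}$. Proposition \ref{prop:maxreg}, applied from that time, gives
\begin{equation}\label{high}
\int_{\mathcal I_j}N(w)^{\bar q}\le C_{\bar q}\,\tau_jW_j^{\bar q}\qquad\text{for every }1\le\bar q<\infty ,
\end{equation}
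where the case $\bar q\le p$ follows from H\"older's inequality.

\step{III} \emph{Proof of} (i). Let $u_\pm=\bar u\pm w$ and $f_\pm=u_\pm'+Au_\pm+B(u_\pm)$. Since $\alpha<3/4$, \eqref{B} and \eqref{limit} give
\[
\|B(w)\|_{V'}\le C\rho_j^{5/4}N(w)^{3/2}\quad\text{on }\mathcal I_j .
\]
Since $p<5/2$, we have $W_j\le\rho_j^{-4/5}$, so $\rho_j^{5/4}W_j^{3/2}\le1$. Combining these facts with $w'=F-Aw$ and with \eqref{size}, \eqref{limit}, \eqref{lower} and \eqref{high}, we find
\begin{equation}\label{force}
\int_{\mathcal I_j}\Big(\|u_\pm'\|_{V'}+\tau_j^{-1}\|u_\pm\|_{V'}+N(u_\pm)^{p-1}+\|B(u_\pm)\|_{V'}\Big)^s\le C\tau_jW_j^{(p-1)s}\le C\rho_j^{2-2s/s_p}.
\end{equation}
As $s<s_p$, the sum over $j\ge j_0$ is finite, and it tends to zero as $j_0\to\infty$. Thus $\|f_\pm\|_{L^s(0,T;V')}\le\varepsilon$ for large $j_0$, and $u_\pm\in L^{(p-1)s}(0,T;V)$. As $s\ge p'$, we also have $u_\pm\in\W(0,T)$. Moreover $u_\pm(0)=0$, because $\|u_\pm\|\le C\rho_j^{1/2}$ on $\mathcal I_j$. Equation \eqref{E} states that
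\begin{equation}\label{same}
f_++Ku_+=f_-+Ku_- .
\end{equation}
Hence (i) holds with $f=f_-$, $u=u_-$ and $v=u_+$.

\step{IV} \emph{Proof of} (ii). Let $\zeta$ be continuous, equal to $1$ on $[0,t_{j_0}]$, affine on $\mathcal I_{j_0}$, and zero on $[T,1]$. The fields $\tilde u_\pm=\zeta u_\pm$ vanish at $t=0$ and $t=1$, and they solve \eqref{model} on $(0,1)$ with certain forces $\tilde f_\pm$. By \eqref{force}, $\|\tilde f_\pm\|_{L^s(0,1;V')}\le\varepsilon/2$ for large $j_0$.

The nudged system can be written as
\[
v'+Av+B(v)+Kv=f+Ku .
\]
By \eqref{same}, its right-hand side is the same on $(0,t_{j_0})$ for the two pairs $(\tilde f_\pm,\tilde u_\pm)$. Suppose that $f$, $u$ and $v$ have been defined up to the integer time $n$. Continue $v$ to the time $n+t_{j_0}$ with this common right-hand side, shifted by $n$. By \eqref{limit}, for at least one choice of sign,
\[
\|v(n+t_{j_0})-\tilde u_\pm(t_{j_0})\|\ge\tfrac12\rho_{j_0}^{5/2}.
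\]
With that sign, set $u=\tilde u_\pm(\cdot-n)$ and $f=\tilde f_\pm(\cdot-n)$ on $[n,n+1]$, and continue $v$ to the time $n+1$. By induction we obtain global solutions with $G_s(f)\le\varepsilon$ and
\[
\limsup_{t\to\infty}\|v(t)-u(t)\|\ge\tfrac12\rho_{j_0}^{5/2}.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:M}}\label{app}

(a) Let $\psi$ be such a field. Choose an odd $k\in C_c^\infty(\R)$ that vanishes near $0$ and has $k(1)>0>k(2)$. Put $k_\varepsilon(s)=s+\varepsilon k(s)$. For small $\varepsilon>0$, the map
\[
\Xi(x)=k_\varepsilon(r)\hat r+k_\varepsilon(z)\hat z
\]
is a diffeomorphism with $\sigma\circ\Xi=k_\varepsilon(\sigma)$, so it sends a neighborhood of $\bar\Lambda$ into $\Lambda$. Its gradient is diagonal in the frame $(\hat r,\hat\theta,\hat z)$. The Piola transform $\det(\nabla\Xi)(\nabla\Xi)^{-1}\psi\circ\Xi$ is therefore solenoidal, meridional, and vertical near $\bar\Lambda$. It tends to $\psi$ in $L^2$ as $\varepsilon\to0$.

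Mollification with a radial kernel of small support preserves these properties, so we may assume that $\psi$ is smooth. Then $\psi=\curl\Psi$, where $\Psi=\curl(-\Delta)^{-1}\psi\in L^6$ is smooth, axisymmetric and parallel to $\hat\theta$. Let $\zeta$ be a radial cutoff equal to $1$ near the origin. The fields $\curl(\zeta(x/n)\Psi)$ belong to $\mathcal M_0$ for large $n$, and they converge to $\psi$ in $L^2$.

(b) The correction is that of Kirchhoff--Love plate theory. In $\Lambda$ we have $\psi=w\hat z$ with $\partial_zw=0$. Hence, in $\Lambda$,
\[
\D\psi=\partial_rw\;\hat r\odot\hat z,\qquad \curl\psi=-\partial_rw\;\hat\theta .
\]
Let $Z$ be $1$-periodic with $Z''=2\chi-1$. Let $0\le\zeta_\delta\le1$ be an axisymmetric cutoff, compactly supported in $\Lambda_0\cup\Lambda_+\cup\Lambda_-$, with $|\nabla^i\zeta_\delta|\le C\delta^{-i/2}$ for $i\le2$, and equal to $1$ outside a subset of $\Lambda$ of measure $C\sqrt\delta$. Put $\Psi_\delta=\zeta_\delta\curl\psi$ on the wall and $\Psi_\delta=-\zeta_\delta\curl\psi$ on the lids, and define
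\[
\psi_\delta=\psi+\curl\big(\delta^2Z(\sigma/\delta)\Psi_\delta\big).
\]
This field is solenoidal and meridional, and the first two bounds are immediate. Up to an error of size $C_\psi\sqrt\delta$, the symmetric gradient of the correction equals
\[
Z''(\sigma/\delta)\,(\bn\times\Psi_\delta)\odot\bn=-Z''(\sigma/\delta)\,\zeta_\delta\,\D\psi ,
\]
both on the wall and on the lids. Where $\chi_\delta=1$ we have $Z''(\sigma/\delta)=1$, so $|\D\psi_\delta|\le C_\psi(1-\zeta_\delta+\sqrt\delta)$ there. This gives the third bound.

(c) We first check that $\psi_*\ne0$. Take $\zeta\in C_c^\infty(0,3)$ equal to $1$ on $[1,2]$, and a nonzero $\Psi_0\in C_c^\infty(0,1)$ with $\Psi_0\ge0$. The field $\psi=\curl(\zeta(z)\Psi_0(r)\hat\theta)$ has $\psi_r=-\zeta'\Psi_0$, so it belongs to $\mathcal M_0$. It satisfies $\Pi(\psi)=-2\int r\Psi_0\,dx_1dx_2\ne0$.

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. The field $\psi^1=(\lambda O_0)_*\psi_*$ is nonzero, solenoidal, and meridional about the $x_1$-axis. Its Fourier transform therefore has the form $\Gamma_1(\xi)\,\xi\times(\mathbf e_1\times\xi)$, with $\Gamma_1\ne0$ on a set of positive measure. The Fourier transform of $g$ has the form $\Gamma_2(\xi)\,\mathbf e_3\times\xi$. It is analytic and not identically zero, so $\Gamma_2\ne0$ almost everywhere. Since
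\[
(\mathbf e_3\times\xi)\cdot\big(\xi\times(\mathbf e_1\times\xi)\big)=-|\xi|^2\xi_2,
\]
the product $\widehat g\cdot\overline{\widehat{\psi^1}}$ is a nonzero element of $L^1$. Hence $(g,\psi^1(\cdot-a))\ne0$ for some $a\in\R^3$. Finally, $\lambda O_0-\mathrm{Id}$ is invertible, so the map $\mathcal T(x)=\lambda O_0x+a$ has a fixed point $x_*$. \qed

\end{document}
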